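\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Ochanine genus modulo 2]{Ochanine genus modulo 2 and crepant resolutions of real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

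\begin{abstract}
We determine, with integer coefficients, which oriented cobordism classes are differences of the real loci of two crepant resolutions of an oriented real variety. They are the classes whose Ochanine genus is divisible by $2\eps$ in the ring of values of this genus. In dimension $4m$ the resulting group of invariants is $\ZZ\oplus(\ZZ/2)^{[m/2]}$. This is proved in all dimensions when the canonical bundle is a norm near the singular locus, and without this condition in dimensions less than 32. In the remaining cases we prove it up to an explicit 2-torsion ambiguity.
\end{abstract}

\maketitle

\section*{Introduction}

The complex elliptic genus consists of exactly those Chern numbers which do not distinguish between crepant resolutions of a singular variety (cf.\ \cite{T1}, \cite{BL}, \cite{Wang}). The search for a real counterpart was started by B.~Totaro. He announced in \cite{T2} that the oriented cobordism ring $\Omega_*$, modulo real and complex flops, is the image $R\subset\QQ[\delta,\eps]$ of the Ochanine genus $\varphi$, and proposed to extend $\varphi$ to singular real spaces. Unoriented flops were treated in detail by C.~McTague \cite{McT}. A.~Libgober \cite[\S3.2]{Li} defined an Ochanine genus of resolved real log-terminal pairs and stated that it is independent of the resolution. In particular the real loci of two crepant resolutions would have the same Ochanine genus.

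This statement needs a correction. Its proof applies the push-forward formula of \cite{BL} to the square root of the elliptic class, which that formula does not cover, and in section \ref{sec:example} we meet two crepant resolutions whose real loci have genera $\eps$ and $-\eps$. The purpose of the present paper is to find the exact form of the statement. For oriented varieties whose canonical bundle is a norm near the singular locus we show that
\[
\Omega_*/(\text{differences of crepant resolutions})\;\cong\;R/(2\eps).
\]
The condition holds for isolated singularities, for Calabi--Yau varieties and for complex varieties regarded as real ones. It can be omitted in dimensions less than 32. In higher dimensions we prove a slightly weaker congruence without it, and we do not know whether it can be omitted altogether.

After inverting 2, only the $\hat A$-genus is left of $R/(2\eps)$. The substance of the result is at the prime 2, where the whole Ochanine genus survives modulo $2R$. The invariants obtained in this way are the Stiefel--Whitney numbers $w_2^{2k}v_{2m-2k}^2$. Apart from the Euler characteristic, they do not come from the flop invariants $w_1^iw_{n-i}$ of \cite{T2} and \cite{McT}, which vanish on oriented manifolds for $i>0$.

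Section \ref{sec:1} contains the statements and their translation into characteristic numbers. In section \ref{sec:2} we apply the index theorem to complex conjugation. Invariance modulo 2 is proved in section \ref{sec:3}. In section \ref{sec:4} we construct enough varieties to show that there are no further invariants.

\section{Ochanine genus and real singular varieties}\label{sec:1}

\subsection{The ring of values}
The Ochanine genus $\varphi:\Omega_*\to\QQ[\delta,\eps]$ is determined by
\[
\sum_m\varphi(\CC\PP^{2m})t^{2m}=(1-2\delta t^2+\eps t^4)^{-1/2}
\]
(cf.\ \cite{Oc}). Here $\delta$ and $\eps$ have degrees 4 and 8. It specializes to the signature at $\delta=\eps=1$ and to the $\hat A$-genus at $\delta=-1/8$, $\eps=0$. Its image is
\[
R=\ZZ[\delta,u_0,u_1,u_2,\dots],\qquad u_j=2\gamma^{2^j},\quad \gamma=(\delta^2-\eps)/4
\]
(cf.\ \cite[p.~63]{La}, \cite[Theorem 5.2]{T2}). The relations among these generators are $u_j^2=2u_{j+1}$. If $\alpha(k)$ is the sum of the binary digits of $k$, then $R_{4m}$ has the basis
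\[
b_k=2^{\alpha(k)}\gamma^k\delta^{m-2k},\qquad 0\le k\le m/2 .
\]
We denote by $\mathfrak m$ the ideal $(u_0,u_1,\dots)$ of $R$.

\subsection{Real singularities and orientations}
A \emph{real variety} will mean a normal projective scheme $X$ over $\RR$ of pure dimension, not necessarily connected, for which $K_X$ is Cartier. Complex conjugation is denoted by $\sigma$. Resolutions are projective and defined over $\RR$. A crepant resolution is an isomorphism over the smooth locus.

\begin{dfn}
An \emph{orientation} of $X$ is an orientation of the real line bundle $K_X(\RR)$ on $X(\RR)$. It induces an orientation of the real locus of every crepant resolution.
\end{dfn}

\begin{dfn}
Let $K$ be a complex line bundle with an antilinear involution $\sigma$, covering an involution of the base. A \emph{$K$-valued Hermitian form} on a complex vector bundle $V$ is a continuous family of nondegenerate pairings $h_p:V_p\times V_{\sigma p}\to K_p$, linear in the first and antilinear in the second variable, with $h_{\sigma p}(y,x)=\sigma h_p(x,y)$. We call $K$ a \emph{norm} if some topological line bundle $L$ carries such a form. In this case $K\cong L\otimes\overline{\sigma^*L}$.
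\end{dfn}

\begin{example}\label{ex:norm}
The square of a line bundle defined over $\RR$ is a norm. In particular $K_X$ is a norm if it is trivial, and it is a norm near any finite invariant set. If $X$ is the Weil restriction of a complex Gorenstein variety $Y$, then $X(\CC)=Y\times\overline Y$, $X(\RR)=Y(\CC)$, and $K_X$ is the norm of $L=\mathrm{pr}_1^*K_Y$. This covers both the real and the complex quadratic cone considered in \cite{Li}.
\end{example}

Throughout, $\pi_i:X_i\to X$ $(i=1,2)$ are crepant resolutions, $M_i=X_i(\RR)$ and $n=\dim X$. The main results are the following two theorems.

\begin{theorem}\label{main}
A class $x\in\Omega_n$ has the form $[M_1]-[M_2]$, for an oriented real variety $X$ such that $K_X$ is a norm on an invariant neighborhood of the singular locus of $X(\CC)$, if and only if
\[
\varphi(x)\in 2\eps R .
\]
\end{theorem}

\begin{theorem}\label{general}
For any two crepant resolutions of any oriented real variety,
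\[
\varphi(M_1)-\varphi(M_2)\in 2\eps R+\eps\,\mathfrak m^2 .
\]
Hence for $n<32$ Theorem \ref{main} holds without the condition on $K_X$.
\end{theorem}

The last assertion follows from the first, since $u_j^2\in 2R$ and $\eps u_0u_1$ has degree 32.

\subsection{Relation to Stiefel--Whitney numbers}
Let $w$ and $v=\Sq^{-1}w$ be the total Stiefel--Whitney and Wu classes. For a closed manifold $M$ of dimension $4m$ and for $r\in R$ put
\[
\mu_k(M)=\langle w_2^{2k}v_{2m-2k}^2,[M]\rangle\in\FF_2,\qquad
\ell_k(r)=\frac{\partial^kr}{\partial\delta^k}\Big|_{\delta=\eps=1}.
\]

\begin{lemma}\label{squares}
There is a universal series $G$ in the Pontryagin classes, with integer coefficients, such that $\langle a^2v^2,[M]\rangle=\langle a^2G,[M]\rangle$ for every closed orientable $M$ and every $a\in H^*(M,\FF_2)$.
\end{lemma}

\begin{proof}
Each $v_i^2$ is a polynomial in the classes $w_{2j}^2$, which are the reductions of $p_j$, and the classes $w_{2j+1}^2=\Sq^1(w_{2j}w_{2j+1})$. The product of one of the latter with a square lies in the image of $\Sq^1$, and so vanishes on $[M]$.
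\end{proof}

\begin{prop}\label{sw}
For oriented $M$ one has $\ell_k(\varphi(M))\in\ZZ_{(2)}$ and
\[
\ell_k(\varphi(M))\equiv\mu_k(M)\pmod 2 .
\]
\end{prop}

\begin{proof}
Both sides vanish on torsion classes (Lemma \ref{squares}), and both satisfy the Leibniz rule for a $k$-th derivative on products. The classes $[\CC\PP^{2m}]$ generate the ring $(\Omega_*/\mathrm{torsion})\otimes\ZZ_{(2)}$, so it is enough to check these. At $\eps=1$ the genus of $\CC\PP^{2m}$ is the Legendre polynomial $P_m(\delta)$, and
\[
P_m^{(k)}(1)=\binom{m+k}{2k}\cdot1\cdot3\cdots(2k-1).
\]
On the other hand $w_2=h$ and $v_{2i}=\binom{2m-i}{i}h^i$, where $h$ is the hyperplane class. Thus $\mu_k=\binom{m+k}{2k}$.
\end{proof}

\begin{lemma}\label{algebra}
Let $r\in R_{4m}$ have vanishing $\hat A$-specialization. Then $r\in\eps R$. If all $\ell_k(r)$ are even, then $r\in2\eps R$. If $\ell_k(r)$ is even for $k=0$ and for $k=1,2,4,8,\dots$, then $r\in2\eps R+\eps\mathfrak m^2$.
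\end{lemma}

\begin{proof}
For $1\le k\le m/2$ we have
\[
\eps\cdot2^{\alpha(k-1)}\gamma^{k-1}\delta^{m-2k}=b_{k-1}-2^{\alpha(k-1)+2-\alpha(k)}b_k ,
\]
and the last exponent is positive. So $R_{4m}/\eps R_{4m-8}$ is generated by $b_{[m/2]}$, whose $\hat A$-specialization is not zero. Hence $r=\eps r'$ with $r'\in R$, and $\ell_k(r)=\ell_k(r')$.

At $\eps=1$, $\delta=1+t$ one has $b_k=2^{\alpha(k)-k}t^k+O(t^{k+1})$. Therefore $\ell_j(b_k)=0$ for $j<k$, while $\ell_k(b_k)=k!/2^{k-\alpha(k)}$ is odd. Expanding $r'$ in the basis $b_k$ of $R_{4m-8}$ gives the second claim.

Since $\ell_0(\mathfrak m)=0$, the Leibniz rule shows that $\ell_0$ and all $\ell_{2^j}$ are even on $\mathfrak m^2$. This ideal contains the $b_k$ with $\alpha(k)\ge2$. The same triangular argument, applied to the remaining $b_k$, gives the last claim.
\end{proof}

Since $\eps R_{4m-8}$ is thus a direct summand of $R_{4m}$ of rank $[m/2]$, Theorem \ref{main} can be restated as follows.

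\begin{cor}
A class in $\Omega_{4m}$ is a difference as in Theorem \ref{main} if and only if its $\hat A$-genus and all its numbers $w_2^{2k}v_{2m-2k}^2$ vanish. The quotient of $\Omega_n$ by these differences is $\ZZ\oplus(\ZZ/2)^{[m/2]}$ for $n=4m$, and is zero if $4\nmid n$.
\end{cor}

\section{Index of complex conjugation}\label{sec:2}

In this section and the next, $n$ is a positive multiple of 4.

\subsection{Hermitian forms and spinors}
Let $W$ be a closed $2n$-manifold with an involution $\sigma$ and fixed set $M$. Let $T$ be a complex bundle on $W$ with an antilinear lift of $\sigma$, together with an equivariant isomorphism $TW\oplus\RR\cong T\oplus\RR$. Then $\dim M=n$, and $T|_M$ is the complexification of a bundle stably isomorphic to $TM$.

Put $K=\det T^*$. Let $V$ be a bundle with a $K$-valued Hermitian form $h$ which is definite at each point of $M$; we may assume $h$ smooth. Orient $M$ by requiring that $h$ be positive. We write $\ch'$ for the Chern character with its component of degree $2j$ divided by $2^j$.

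\begin{lemma}\label{index}
\textup{(a)} For every complex vector bundle $E$ on $W$, the number
\begin{equation}\label{number}
\langle\hat A(M)\,\ch'(V)\,\ch(E),[M]\rangle
\end{equation}
is an integer.

\textup{(b)} Let $W$ be the complex locus of a smooth real variety, let $T=TW$, and let $V$ and $h$ be holomorphic. For $E=1$ the number \eqref{number} depends only on $n$ and on the space $H^{n/2}(W,V)$ with the sesquilinear form
\[
Q(\xi,\eta)=\int_Wh(\xi\wedge\overline{\sigma^*\eta}).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be Clifford multiplication by $(ie_1)\cdots(ie_n)$ on the spinor module $\Lambda^*\CC^n$. As $4\mid n$, it is an even unitary involution. It intertwines Clifford multiplication by $x$ and by $\bar x$. On each $\Lambda^q$ it is a constant multiple of the complex linear Hodge star, so
\begin{equation}\label{nu}
\nu g=\det(g)\,\bar g\,\nu\qquad(g\in U(n)).
\end{equation}

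Choose a $\sigma$-invariant metric on $T$ and any metric on $V$. A unitary frame $e$ of $T_p$ has a dual volume element $\kappa_e\in K_p$. Define $j_e:V_p\to V_{\sigma p}$ by $h_p(x,y)=(j_ex,y)\kappa_e$. Then $j_{eg}=\det(g)j_e$ and $j_{\sigma e}=j_e^*$. After replacing the metric on $V$ by $((j_e^*j_e)^{1/2}x,x')$, the maps $j_e$ become unitary. By \eqref{nu}, the formula
\[
\tilde\sigma([e,s]\otimes x)=[\sigma e,\nu s]\otimes j_ex
\]
is independent of $e$. It defines an involution of the graded Clifford module $\Lambda^*T\otimes V$ covering $\sigma$. At a point of $M$ take $e$ real and positively oriented. Then $j_e$ is positive and unitary, so $j_e=1$, and $\tilde\sigma$ is Clifford multiplication by the oriented volume element of the normal bundle.

The stable isomorphism turns this module into an equivariant Clifford module for $TW$. Twist it by $E\otimes\sigma^*E$, on which $\sigma$ acts by interchanging the factors. The equivariant Chern character of this twist on $M$ is $\ch(S^2E-\Lambda^2E)=\ch(\psi^2E)$. Let $\pm x_1,\dots,\pm x_{n/2}$ be the Chern roots of $T|_M$. They serve as the roots of both the tangent and the normal bundle, and $c_1(T)|_M$ is torsion. The fixed point formula (cf.\ \cite{AS}, \cite[Chapter 6]{BGV}) gives for the equivariant index of the Dirac operator
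\[
\zeta\,\Big\langle\prod_j\frac{x_j/2}{\sinh(x_j/2)}\cdot\frac1{2\cosh(x_j/2)}\cdot\ch(V)\ch(\psi^2E),[M]\Big\rangle ,
\]
where $\zeta$ is a fourth root of unity depending only on $n$. The product over $j$ equals $2^{-n/2}\prod x_j/\sinh x_j$. Halving all classes of degree 2 absorbs the factor $2^{-n/2}$, so the index is $\zeta$ times \eqref{number}. The index is an integer and \eqref{number} is rational, which proves (a).

In case (b) use a $\sigma$-invariant K\"ahler metric. The form $h$ is a holomorphic isometry $V\to(\overline{\sigma^*V})^*\otimes K$, so it is parallel. Hence $\tilde\sigma$ commutes with $\bar\partial+\bar\partial^*$. It exchanges harmonic forms of degrees $q$ and $n-q$, so the index is its trace on $H^{n/2}(W,V)$. This trace is the signature of the Hermitian form $(\tilde\sigma\xi,\eta)_{L^2}$. Since $\nu$ is a multiple of the Hodge star, this form is $Q$ times a nonzero constant depending only on $n$.
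\end{proof}

The doubling of the argument of $\sinh$ used here also occurs in Beauville's computation of the $\hat A$-genus of the fixed locus of an antisymplectic involution \cite{Be}.

\subsection{Application to the $\hat A$-genus}

\begin{lemma}\label{section}
On an oriented real variety $X$ there is a line bundle $H$ such that $\mathcal A=K_X\otimes H^2$ is very ample and has a real section $s$ which is positive on $X(\RR)$.
\end{lemma}

\begin{proof}
Choose $H_0$ such that $H_0$ and $K_X\otimes H_0^2$ are very ample, with bases of real sections $y_j$ and $t_i$ respectively. Over $X(\RR)$ the second bundle has a positive continuous section $\sum f_it_i$. By the Stone--Weierstrass theorem, each $f_i$ can be approximated by $p_i(y)/(\sum y_j^2)^l$ with $p_i$ homogeneous of degree $2l$. Take $s=\sum p_i(y)t_i$ and $H=H_0^{l+1}$.
\end{proof}

\begin{prop}\label{ahat}
For every oriented real variety, $\hat A(M_1)=\hat A(M_2)$.
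\end{prop}

\begin{proof}
We construct a bundle $V$ on $X$ in the manner of the spinor bundle of a quadric. The divisor $\{s=0\}$ has no real points. By the real Nullstellensatz \cite{BCR}, $-1$ is a sum of squares on each of its standard affine charts. Clearing denominators and adding, we get real sections $s_1,\dots,s_N$ of some $\mathcal A^k$, without common zeros on $\{s=0\}$, such that $\sum s_j^2=sb$ for a real section $b$ of $\mathcal A^{2k-1}$.

Take anticommuting Hermitian $r\times r$ matrices $C_j$ with $C_j^2=1$, and put
\[
C=\sum s_jC_j,\qquad \Gamma=\begin{pmatrix}s&C\\C&b\end{pmatrix}.
\]
Since $C^2=sb$, the matrix $\Gamma$ has rank $r$ wherever $s\ne0$ or $b\neq0$. If $s=b=0$, then $C^2=0$ and $CC_j+C_jC=2s_j\ne0$ for some $j$. So $C$ has rank $r/2$ and $\Gamma$ again has rank $r$.

Therefore $\Gamma$ induces a holomorphic $K_X$-valued Hermitian form $h$ on the vector bundle
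\[
V=\big((\OO\oplus\mathcal A^{1-k})^{\oplus r}\otimes H^{-1}\big)/\ker\Gamma .
\]
Over $X(\RR)$ we have $V\cong(H^{-1})^{\oplus r}$, and $h$ is $s$ times the standard form. So $h$ is positive there and $\ch'(V)=r$.

Let $\tilde X$ be a smooth real variety dominating $X_1$ and $X_2$ birationally over $X$. The pull-backs $H^{n/2}(X_i(\CC),V)\to H^{n/2}(\tilde X(\CC),V)$ are isomorphisms. They identify the two forms $Q$, since both are given by the same integral over $\tilde X(\CC)$. By Lemma \ref{index}(b), $r\hat A(M_1)=r\hat A(M_2)$.
\end{proof}

\section{Ochanine genus modulo 2}\label{sec:3}

\subsection{Euler characteristics of fibers}
For every $x\in X(\CC)$ one has
\begin{equation}\label{fibers}
\chi(\pi_1^{-1}(x)(\CC))=\chi(\pi_2^{-1}(x)(\CC)),
\end{equation}
both sides being the local stringy Euler number of $X$ at $x$ (cf.\ \cite{dFLNU}). For real $x$, the Euler characteristics of the real fibers therefore agree modulo 2.

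On a closed manifold $N$, Wu's formula can be written as
\begin{equation}\label{wu}
\langle\Sq(y)\,w^{-1},[N]\rangle=\langle y,[N]\rangle,\qquad y\in H^*(N,\FF_2).
\end{equation}
The next lemma is a variant of an argument used in \cite{McT}.

\begin{lemma}\label{euler}
Let $f_i:N_i\to B$ $(i=1,2)$ be continuous subanalytic maps from closed real analytic manifolds to a compact subanalytic space. Suppose that $\chi(f_1^{-1}(b))\equiv\chi(f_2^{-1}(b))\pmod2$ for all $b\in B$. Then for $a\in H^*(B,\FF_2)$ the number $\langle f_i^*a\cdot v(N_i)^2,[N_i]\rangle$ is independent of $i$.
\end{lemma}

\begin{proof}
By \eqref{wu} this number is $\langle\Sq(a),f_{i*}(w\cap[N_i])\rangle$. Stiefel--Whitney homology classes of Euler constructible functions commute with push-forward \cite{FM}. Hence $f_{i*}(w\cap[N_i])$ depends only on the function $b\mapsto\chi(f_i^{-1}(b))\bmod2$.
\end{proof}

In particular $\mu_0(M_1)=\mu_0(M_2)$. The lemma does not apply directly to the other $\mu_k$, because $w_2(M_i)$ need not come from $X(\RR)$. We shall replace $w_2$ by classes which do come from $X$.

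\subsection{Varieties whose canonical bundle is a norm}

\begin{prop}\label{normcase}
If $K_X$ is a norm on an invariant neighborhood $U$ of the singular locus, then $\mu_k(M_1)=\mu_k(M_2)$ for all $k$.
\end{prop}

\begin{proof}
Let $L$ be a line bundle on $U$ with a $K_X$-valued Hermitian form. Let $y_j$ be projective coordinates, and let $f_j$ be real forms of a common degree $e$ defining the singular locus. Take for $\rho$ a multiple of $\sum|f_j|^2/(\sum|y_j|^2)^e$ so large that $\{\rho\le1\}\subset U$, and such that $1$ is a regular value on the smooth locus. Put
\[
W_i=\{(x,t)\in X_i(\CC)\times\RR:\ \rho(\pi_ix)+t^2=1\}.
\]
The manifolds $W_1$ and $W_2$ coincide over $|t|<1$. Glue $W_1\cap\{t>-1\}$ to $W_2\cap\{t<1\}$ along this set. The result is a closed manifold $W$ with an involution and an equivariant map to $U$.

The tangent bundles of the $X_i(\CC)$ glue to a bundle $T$ with $TW\oplus\RR\cong T\oplus\RR$, and $\det T^*$ is the pull-back of $K_X$. The fixed set $M$ is the union of the manifolds $M_i\cap\{\rho\le1\}$ along their common boundary $\Sigma=X(\RR)\cap\{\rho=1\}$. So $M$ is cobordant to $M_1\sqcup M_2$ as an unoriented manifold, and we must show that $\mu_k(M)=0$.

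Let $c=c_1(L)|_M$. By Lemma \ref{index}(a) with $V=L$, the manifold $M$ is oriented and
\begin{equation}\label{integrality}
\langle\hat A(M)\,e^{c/2}\ch(E),[M]\rangle\in\ZZ
\end{equation}
for every virtual bundle $E$ on $W$. Let $F\in\ZZ[c^2,p_1,p_2,\dots]$ have degree $n-4$. Write it as a polynomial in $z_0=c^2$ and the Pontryagin roots $z_j=x_j^2$. The substitution
\[
z\mapsto e^{\sqrt z}+e^{-\sqrt z}-2=z+z^2/12+\cdots
\]
turns $F$ into $\ch(E)|_M$, where $E$ is an integral polynomial in $L^{\pm1}$ and the $\Lambda^iT$. Thus $\ch(E)|_M=F+F'/12$, where $F'=\sum_{j\ge0}z_j^2\,\partial F/\partial z_j$ belongs to $\ZZ[c^2,p_1,p_2,\dots]$. Now \eqref{integrality} reads
\[
\tfrac1{24}\langle(3c^2-p_1)F+2F',[M]\rangle\in\ZZ .
\]
Hence $\langle(p_1-c^2)F,[M]\rangle$ is even for every $F$. Applying Lemma \ref{squares} twice, we obtain modulo 2
\[
\mu_k(M)=\langle p_1^kG,[M]\rangle=\langle c^{2k}G,[M]\rangle=\langle c^{2k}v^2,[M]\rangle .
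\]

The class $c$ comes from $B=X(\RR)\cap\{\rho\le1\}$. Over a point with $\rho<1$, the fiber of $M\to B$ is the disjoint union of the real fibers of $\pi_1$ and $\pi_2$. It has even Euler characteristic by \eqref{fibers}. Over a point of $\Sigma$ the fiber is a point. By Lemma \ref{euler}, $\mu_k(M)=\langle c^{2k}v(\Sigma)^2,[\Sigma]\rangle$. This is zero, since $\Sigma$ bounds $M_1\cap\{\rho\le1\}$ and $c$ extends over this manifold.
\end{proof}

\subsection{Arbitrary oriented varieties}
In general there is no class $c$ as above. We use instead the divisor $\{s=0\}$ of Lemma \ref{section}, on which $\sigma$ acts freely. The numbers $S_j$ below were suggested by Rost's degree formula for varieties without points of odd degree (cf.\ \cite{Me}).

\begin{prop}\label{powers}
For every oriented real variety and every $k=1,2,4,8,\dots$ one has $\mu_k(M_1)=\mu_k(M_2)$.
\end{prop}

\begin{proof}
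Cohomology is taken with coefficients in $\FF_2$.

\emph{Step 1: invariants of the divisor.} Positivity of $s$ is an open condition. By Bertini's theorem we may assume that $D=\{s=0\}$ has smooth preimages in $X_1$ and $X_2$. Fix $i$ and write $M=M_i$. Remove from $X_i(\CC)$ a small invariant tubular neighborhood of $M$, and let $Y$ be the quotient of the rest by $\sigma$. It is an orientable $2n$-manifold with boundary $P=\PP(TM)$. Let $\omega\in H^1(Y)$ be the class of the double cover, and let $N=\pi_i^{-1}(D)(\CC)/\sigma\subset Y$. For $j\ge1$ put
\[
S_j=\langle\omega^{2j}v(Y)^2,[N]\rangle .
\]
The class $\omega|_N$ and the normal bundle of $N$ come from $D(\CC)/\sigma$. By \eqref{fibers} and Lemma \ref{euler}, $S_j$ is independent of $i$.

\emph{Step 2: reduction to the boundary.} A line bundle with real structure descends to a plane bundle on $Y$ with $w=1+\omega+x$, where $x$ is the reduction of its equivariant Chern class. The splitting principle gives $w_2(Y)=x(K_{X_i})+\binom n2\omega^2=x(\mathcal A)$. So the class $c\in H^2(Y,P)$ dual to $N$ is a lift of $w_2(Y)$.

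For each component $M'$ of $M$, apply the construction of $Y$ to $M'\times M'$ with the involution interchanging the factors. Let $Y'$ be the union of the resulting manifolds. It is orientable and also has boundary $P$. Consider the transfer $c'=\tr(w_2(M)\times1)\in H^2(Y',P)$. It has two properties.

First, $c'$ lifts $w_2(Y')$. Indeed, the equivariant $H^2$ of $BSO(n)\times BSO(n)$ has the basis $\tr(w_2\times1)$, $\omega^2$. Restriction to a fiber and to a fixed point shows that $w_2$ of the universal bundle has coordinates $1$ and $\binom n2=0$.

Second, $\omega c'=\partial^*w_2(M)$, where $\partial^*$ is the coboundary of $(Y',P)$. Indeed, multiplication by $\omega$ is the connecting map of the transfer sequence of cochains relative to the diagonal. If $u$ is a cocycle, then $\tr u$ is also the transfer of $u$ minus the extension by zero of its restriction to the diagonal. The coboundary of this cochain represents $\partial^*$ of that restriction.

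The closed manifold $\hat Y=Y\cup_PY'$ is orientable, because each component of $Y'$ has connected boundary. The double covers glue, so $\omega$ extends to $\hat Y$. For $z\in H^{n-1}(\hat Y)$,
\[
w_2(\hat Y)z^2=\Sq^2(z^2)=(\Sq^1z)^2=\Sq^1(z\Sq^1z)=0 .
\]
The class $w_2(\hat Y)+c+c'$ vanishes on $Y$ and on $Y'$. So it is the Mayer--Vietoris coboundary of some $\beta\in H^1(P)=H^1(M)\oplus H^0(M)\omega$. Taking for $z$ the component of $\omega^jv(\hat Y)$ of degree $n-1$, we get
\begin{equation}\label{boundary}
S_j=\langle(w_2(M)+\beta\omega)\,\omega^{2j-1}v(P)^2,[P]\rangle .
\end{equation}

\emph{Step 3: calculation on $P$.} For $u\in H^q(M)$ put $\Psi(u)=\sum_l\omega^{q-l}\Sq^lu$. This is a ring homomorphism, taking a Stiefel--Whitney root $x$ of $M$ to $z=x^2+\omega x$. We have $w(P)=\prod(1+x)(1+\omega+x)=\prod(1+\omega+z)$. With $\lambda=\Sq^{-1}(1+\omega)$ we claim that
\begin{equation}\label{wuP}
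v(P)=\sum_q\lambda^{n-2q}\,\Psi(v_q(M)).
\end{equation}
Indeed, $v(M)=\prod(1+g(x))$ with $g(x)=\sum_{l\ge0}x^{2^l}$, so the right side is $\prod\lambda(1+g(z/\lambda^2))$. Now $\Sq(z/\lambda^2)=y+y^2$ for $y=z/(1+\omega)$, and $g(y+y^2)=y$. So $\Sq$ takes the right side to $w(P)$, as required.

Push-forward from $P$ to $M$ takes $\omega^{n-1+l}$ to the component of $w(M)^{-1}$ of degree $l$. Let $a,u\in H^*(M)$ be homogeneous, and let $a\,\omega^e\Psi(u)$ have top degree. Then by \eqref{wu}
\[
\langle a\,\omega^e\Psi(u),[P]\rangle=\langle a\Sq(u)w^{-1},[M]\rangle=\langle\Sq^{-1}(a)\,u,[M]\rangle .
\]
Substitute \eqref{wuP} into \eqref{boundary} and apply this with $u=v_q^2$. Put $d=n-2q$. For degree reasons only the terms with $d\ge j+1$ occur. Those with $a\in H^0(M)$ vanish, since $d>0$. Those with $a\in H^1(M)$ are multiples of $a^dv_q^2=\Sq^1(a^{d-1}v_q^2)$, and vanish as well. So $\beta$ does not contribute. If
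\[
B_d=\langle\Sq^{-1}(w_2)\,v_{(n-d)/2}^2,[M]\rangle\qquad(d=2,4,\dots,n),
\]
then $S_{d-1}$ equals $B_d$ plus a universal combination of the $B_{d'}$ with $d'>d$. Hence all $B_d$ are independent of $i$.

Finally, $\Sq^{-1}(w_2)$ is the sum of $g(x)g(x')$ over unordered pairs of roots. If $d=4k$ is a power of 2, its component of degree $d$ is $w_2^{2k}$, so $B_d=\mu_k(M)$.
\end{proof}

Apply Proposition \ref{sw} and Lemma \ref{algebra} to $r=\varphi(M_1)-\varphi(M_2)$. Propositions \ref{ahat} and \ref{normcase} then give the necessity of the condition in Theorem \ref{main}. Propositions \ref{ahat} and \ref{powers}, together with the invariance of $\mu_0$, give Theorem \ref{general}. For $4\nmid n$ there is nothing to prove, since $R_n=0$.

\begin{remark}
Suppose $w_2(M_1)$ and $w_2(M_2)$ come from one class on $X(\RR)$, for instance that both real loci are spin. Then Lemma \ref{euler} applies to all $\mu_k$, and $\varphi(M_1)-\varphi(M_2)\in2\eps R$ with no condition on $K_X$ or on $n$.
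\end{remark}

\section{Differences of crepant resolutions}\label{sec:4}

Let $I\subset\Omega_*$ be the graded set of differences occurring in Theorem \ref{main}. Taking disjoint unions and interchanging the resolutions shows that it is a subgroup. We shall prove that it is an ideal containing $\ker\varphi$ and a class of genus $2\eps$. This will complete the proof of Theorem \ref{main}.

\subsection{An example in dimension 8}\label{sec:example}
The following variety is an antilinear analogue of the contraction in the Mukai flop. Let $\tilde X\subset\PP^2\times\PP^2\times\PP^9\times\PP^9$ consist of the points $(l,l',[A:a],[B:b])$, where $l,l'\subset\CC^3$ are lines and $A,B$ are $3\times3$ matrices, such that
\[
\operatorname{im}A\subset l,\quad Al'=0,\qquad\operatorname{im}B\subset l',\quad Bl=0 .
\]
Give it the real structure
\[
(l,l',[A:a],[B:b])\mapsto(\bar l',\bar l,[\bar B:\bar b],[\bar A:\bar a]).
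\]
Let $X$ be the normalization of its image in $\PP^9\times\PP^9$. The map $\pi:\tilde X\to X$ is an isomorphism where $A\ne0$ and $B\ne0$.

Over $\PP^2\times\PP^2$, the variety $\tilde X$ is the fiber product of the bundles of lines in $\Hom(\CC^3/l',l)\oplus\OO$ and in $\Hom(\CC^3/l,l')\oplus\OO$. These two vector bundles have determinants $\OO(-2,-1)$ and $\OO(-1,-2)$, whose product is the canonical bundle of the base. Hence $K_{\tilde X}$ is the pull-back of $\OO(-3,-3)$ from $\PP^9\times\PP^9$. It follows that $K_X=\OO(-3,-3)$ and that $\pi$ is crepant. Moreover $K_X$ is the norm of $\OO(-3,0)$, and this orients $X$.

The image of $\tilde X$ is the closure of the set of pairs of matrices of rank one with $AB=BA=0$. So transposition of $A$ and $B$ defines a real automorphism $\tau$ of $X$. We take $\pi_1=\pi$ and $\pi_2=\tau\pi$.

\begin{prop}\label{example}
For these two resolutions, $\varphi(M_1)=-\varphi(M_2)=\pm\eps$.
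\end{prop}

\begin{proof}
The real locus of $\tilde X$ is the bundle of lines in $\Hom(\CC^3/\bar l,l)\oplus\CC$ over $\CC\PP^2$. It is connected. Being a $\CC\PP^2$-bundle over $\CC\PP^2$, it has signature $\pm1$.

Its open subset $a=1$, $A\ne0$ consists of the matrices $A=t\,xy^{T}$, where $t>0$ and $(x,y)$ is an orthonormal pair in $\CC^3$. Thus it is the product of a half-line with the quotient of the Stiefel manifold by the circle action $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$. Transposition interchanges $x$ and $y$. This interchange belongs to the connected group $U(2)$, so it preserves the orientation of the Stiefel manifold. It reverses the circle orbits, so it reverses the orientation of the quotient.

Hence $M_2=-M_1$. By Proposition \ref{ahat}, $\hat A(M_1)=0$. So $\varphi(M_1)$ is a multiple of $\eps$, and the coefficient is the signature.
\end{proof}

\subsection{Classical flops}
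The next proposition is an algebraic version of Theorem 5.2 announced in \cite{T2}. We include a proof, since we need projective varieties with control of the canonical bundle.

\begin{prop}\label{kernel}
The group $I$ is an ideal and contains $\ker\varphi$.
\end{prop}

Let $E_1,E_2$ be bundles of rank 2 on a smooth projective variety $Z$ of dimension $n-3$, over $\CC$ or $\RR$. The cone of decomposable tensors in $\PP(E_1\otimes E_2\oplus\OO)$ has two small crepant resolutions. The difference of their complex loci in $\Omega_*$ is, up to sign, the class of $\PP(E_1\oplus E_2^*)$. The same holds for the real loci in the unoriented cobordism ring $\mathfrak N_*$ (cf.\ \cite{T1}, \cite[\S3]{McT}).

Take $Z=\prod_{l=1}^4\PP^{i_l}$ and $E_1\oplus E_2^*=\bigoplus\OO_l(1)$. Let $x_l$ and $h$ be the hyperplane classes of the factors and of the projective bundle. As in \cite{T1}, the Milnor number of the projective bundle is
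\begin{equation}\label{milnor}
s_n=\sum_l\int(h+x_l)^n=\pm\sum_lg(i_l),
\end{equation}
where
\[
g(i)=\sum_{j\le i}(-1)^j\binom nj=(-1)^i\binom{n-1}i .
\]
This follows because $h^{3+j}$ pushes forward to $(-1)^j$ times the complete symmetric polynomial of degree $j$ in the $x_l$. Over $\RR$ the formula holds modulo 2. Let $d_n$ be the greatest common divisor of the numbers \eqref{milnor} with $\sum i_l=n-3$, and let $m_n$ be that of the $\binom{n+1}i$, $1\le i\le n$.

\begin{lemma}\label{gcd}
Let $n\ge5$. Then $d_n$ is odd unless $n$ or $n+1$ is a power of 2. If $n$ is even, then $d_n$ divides $2m_n$.
\end{lemma}

\begin{proof}
Comparing $(i,0,n-3-i,0)$ with $(i-1,1,n-3-i,0)$ gives
\begin{equation}\label{congruence}
(-1)^i\binom ni\equiv-n\pmod{d_n},\qquad1\le i\le n-3 .
\end{equation}
If $d_n$ is even, then by symmetry all $\binom ni$ with $0<i<n$ have the same parity. So $n$ or $n+1$ is a power of 2.

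Let $n$ be even. By \eqref{congruence} with $i=2$, $d_n$ divides $n(n+1)/2$. The quadruple $(n-3,0,0,0)$ shows that it divides $(n-4)(n+1)/2$. So $d_n\mid2(n+1)$. Modulo the odd part of $d_n$, \eqref{congruence} and symmetry now give $\binom ni\equiv(-1)^i$ for $0\le i\le n$. Hence this odd part divides $m_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
\emph{Torsion.} We use Wall's theorem \cite{Wall}. Let $\mathcal W\subset\mathfrak N_*$ consist of the classes of manifolds whose $w_1$ lifts to an integral class. It is the polynomial algebra on the classes $[\CC\PP^{2^j}]$, $j\ge1$, and on one class in each dimension $n\ne2^j,2^j-1$. For the latter one can take any element of $\mathcal W$ with $s_n\ne0$. The torsion of $\Omega_*$ is $\partial\mathcal W$, where $\partial:\mathfrak N_{n}\to\Omega_{n-1}$ takes a manifold to a submanifold dual to $w_1$.

Let $J\subset\mathfrak N_*$ be the set of differences $[M_1]-[M_2]$ for all real varieties, oriented or not. It is an ideal, since real loci of smooth projective varieties generate $\mathfrak N_*$. Let $F$ be a line bundle on $X$, and take a general real divisor of a very ample bundle $F\otimes H^2$. By Bertini's theorem and adjunction, it is a real variety whose preimages in the $X_i$ are crepant resolutions. Their real loci are dual to $w_1(F(\RR))$.

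For $F=K_X$ the canonical bundle of this divisor is a square. Hence $\partial J\subset I$.

For $X\times\PP^1$ and $F=K_X\boxtimes\OO(1)$, the new real loci have $w_1$ induced from $\RR\PP^1$. So from $x\in J_n$ we obtain a class in $J\cap\mathcal W$, and its Milnor number is $s_n(x)+(n+1)w_1^n[x]$. The second term vanishes by Lemma \ref{euler}, as $w_1$ comes from $X(\RR)$.

By Lemma \ref{gcd}, all generators of $\mathcal W$ other than the $[\CC\PP^{2^j}]$ can therefore be chosen in $J$. Since $\partial$ vanishes on orientable manifolds, $\partial\mathcal W\subset\partial J\subset I$.

\emph{The ideal property.} Modulo torsion, $\Omega_*$ is additively generated by smooth complex projective varieties (cf.\ \cite{St}). Multiplication by their Weil restrictions preserves $I$ (Example \ref{ex:norm}). Since $I$ contains the torsion, it is an ideal.

\emph{The kernel modulo torsion.} We have $\Omega_*/\mathrm{torsion}=\ZZ[y_1,y_2,\dots]$, where $y_m$ has dimension $4m$ and $s_{2m}(y_m)=\pm m_{2m}$ (cf.\ \cite{St}). The indecomposables of $R_{4m}$ form the group $\ZZ$ for $m=1,2$, the group $\ZZ/2$ for $m=4,8,\dots$, and zero otherwise. Changing the $y_m$ by signs and decomposables, we may assume that $\varphi(y_1)=\delta$, $\varphi(y_{2^{j+1}})=u_j$, and $\varphi(y_m)=0$ for all other $m$.

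Then $\ker\varphi$ is generated by elements $k_m$, $m\ge3$, where $k_m=2y_m-y_{m/2}^2$ if $m$ is a power of 2 and $k_m=y_m$ otherwise.

Weil restrictions of complex flops give a class $z_m\in I_{4m}$ with $s_{2m}(z_m)=d_{2m}$. It is a combination of projective bundles with fiber $\CC\PP^3$, so $\varphi(z_m)=0$ by Ochanine's theorem \cite{Oc}. Hence $z_m\equiv ak_m$ modulo the ideal $(k_3,\dots,k_{m-1})$, for some $a\in\ZZ$. By Lemma \ref{gcd}, $d_{2m}$ divides $s_{2m}(k_m)$, so $a=\pm1$. By induction all $k_m$ lie in $I$.
\end{proof}

By Propositions \ref{example} and \ref{kernel}, $I\supset\varphi^{-1}(2\eps R)$. This proves Theorem \ref{main}.

\subsection{Concluding remarks}
For all the oriented varieties constructed in this section, $K_X$ is globally the norm of an algebraic line bundle. So Theorem \ref{main} holds for this smaller class as well.

For arbitrary oriented varieties, the group of differences lies between $\varphi^{-1}(2\eps R)$ and $\varphi^{-1}(2\eps R+\eps\mathfrak m^2)$. The quotient of these two groups is killed by 2. We have not proved that $\mu_k$ is invariant in this generality when $\alpha(k)\ge2$. The first undecided case is whether a class of genus $\eps u_0u_1$, in dimension 32, is a difference of two crepant resolutions.

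\end{document}
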